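\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Decoherence of arbitrary states in a thermal network of quantum harmonic oscillators: the final approach to classicality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the states of a network of coupled harmonic oscillators become classical under reservoirs at finite temperatures, for any topology, coupling strengths and natural frequencies. Decoherence is measured by the trace distance to the mixtures of coherent states, maximized over all initial states with no restriction on their energy. This distance is known to vanish from a finite time $t_c$ on. We bound it from above and from below at all earlier times, with explicit constants, and prove that it vanishes with an essential singularity: its logarithm is of order $-1/(t_c-t)$. When a single collective mode is the last to become classical and the reservoirs share a temperature, the two exponents agree up to a numerical factor independent of the size, the topology and the temperature of the network. A single photon attains this order. Every pure non-Gaussian state of a collective mode, cat states included, follows the same law at its own threshold. Finally, we obtain a state-independent decoherence time and discuss the weak and strong coupling regimes.
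\end{abstract}

\maketitle

\section{Introduction}

Networks of coupled oscillators describe arrays of cavities, superconducting resonators and mechanical modes. Their use in quantum information depends on how long they can hold a nonclassical state. De Ponte, Mizrahi and Moussa treated dissipative networks of arbitrary topology in Ref.~\cite{PMM07}, and solved the master equation at finite temperatures in Ref.~\cite{PMM09}. The latter work also estimated the decoherence time of superpositions of two coherent states, by adding a diffusion rate to the decay rate of the interference terms of the Wigner function. That estimate is tied to a particular class of states. It does not bound what a measurement can still reveal at later times.

A second line of work calls a state classical when it is a mixture of coherent states. Enough thermal noise makes every state classical in this sense \cite{Lee,Semenov,YuenNair}, and a pure non-Gaussian state of one mode needs the full amount \cite{LB}. The transition therefore ends at a finite time $t_c$, as emphasized by Paavola \textit{et al.} \cite{Paavola}. The Gaussian channels whose outputs are all classical have been characterized for any number of modes \cite{ISS,Sabapathy}.

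These results locate the threshold, but they do not say how much nonclassicality is left before it. The operational measure for this purpose is Hillery's nonclassical distance \cite{Hillery}. It has been computed or bounded for several families of pure states \cite{Nair}, and bounded from below by phase-space tests \cite{Park}. Comparing a state with a slightly noisier one, in the manner of Yuen and Nair \cite{YuenNair}, gives upper bounds that are powers of the added noise. The quadrature coherence scale \cite{Hertz} describes the initial rate of decoherence and not its end. We know of no earlier upper bound, valid for all initial states, that vanishes faster than a power of $t_c-t$, even for one oscillator.

Several questions thus remain. How fast does the nonclassical distance vanish as $t\to t_c$? Can a highly excited or entangled initial state slow this down? How do the topology and the temperatures enter? Here we prove that the largest nonclassical distance $\Delta(t)$ over all initial states satisfies
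\begin{equation}
\exp\left(-\frac{c'}{t_c-t}\right)\le\Delta(t)\le\exp\left(-\frac{c}{t_c-t}\right)
\label{law}
\end{equation}
near $t_c$, with positive constants $c$ and $c'$, whenever the diffusion matrix is positive definite. This follows from the explicit bounds (\ref{main}) below, which hold at all times. The main step is the upper bound. It rests on an inequality that limits how fast the average of any nonclassicality witness over a Husimi function can change under displacements.

In Section II we recall the solution of the master equation and state the result. Sections III and IV prove the upper and the lower bound. Section V treats states of a collective mode and makes contact with Ref.~\cite{PMM09}. Section VI discusses the decoherence time, and Section VII contains our conclusions. Two technical steps are given in the Appendices.

\section{The bosonic dissipative network and its nonclassical distance}

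\subsection{The solution of the master equation}

Consider $N$ oscillators with Hamiltonian $\hbar\sum_{m,n}\mathcal H_{mn}a_m^\dag a_n$, where the Hermitian matrix $\mathcal H$ encodes the topology. Distinct or common reservoirs enter through real damping and diffusion matrices $\Gamma$ and $\Upsilon$. Let $\chi(\eta,t)=\Tr[\rho(t)\ee^{\sum\eta_ma_m^\dag}\ee^{-\sum\eta_m^*a_m}]$ be the normal ordered characteristic function. In vector notation, the solution of Ref.~\cite{PMM09} is
\begin{equation}
\chi(\eta,t)=\chi(\Theta^\dag\eta,0)\,\ee^{-\eta^\dag M\eta},
\label{sol}
\end{equation}
where
\begin{equation}
\Theta(t)=\ee^{-(\Gamma/2+i\mathcal H)t},\qquad
M(t)=\int_0^t\Theta(t')\bar\Upsilon\,\Theta^\dag(t')\,dt',
\end{equation}
and $\bar\Upsilon=(\Upsilon+\Upsilon^\top)/2$. The matrix $\mathbf J$ of that reference is $2M^\top$. We assume $\Gamma+\Gamma^\top\ge0$ and $\bar\Upsilon\ge0$, so that the evolution is completely positive.

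Sections III--V use only Eq.~(\ref{sol}), with $\Theta$ an invertible contraction and $M\ge0$. They therefore also cover the exact non-Markovian dynamics with excitation-preserving couplings to initially uncorrelated thermal reservoirs, whenever $\Theta$ is invertible. Indeed, $a(t)$ is then $\Theta a$ plus a linear combination of reservoir annihilation operators, which gives Eq.~(\ref{sol}) again.

It is useful to refer the noise to the initial state, through the matrix
\begin{equation}
R=\Theta^{-1}M(\Theta^\dag)^{-1}\ge0 .
\end{equation}
Let $P_R$ be the normalized Fourier transform of $\chi(\eta,0)\ee^{-\eta^\dag R\eta}$. Whenever it is integrable, Eq.~(\ref{sol}) reads
\begin{equation}
\rho(t)=\int P_R(\xi)\,|\Theta\xi\rangle\langle\Theta\xi|\,d^{2N}\xi ,
\label{Prep}
\end{equation}
where $|\xi\rangle$ is an $N$-mode coherent state. Adding a matrix $F\ge0$ to $R$ convolves $P_R$ with a Gaussian of covariance $F$, which amounts to a random displacement of $\rho(t)$. For $R=I$, the function $P_R$ is the Husimi function $Q(\xi)=\pi^{-N}\langle\xi|\rho(0)|\xi\rangle$. Hence every state is classical once $R\ge I$, which is the known threshold \cite{YuenNair,Sabapathy}.

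\subsection{The nonclassical distance and its witnesses}

The nonclassical distance and its largest value at time $t$ are
\begin{equation}
\delta(\rho)=\inf_{\sigma\ \mathrm{classical}}\tfrac12\|\rho-\sigma\|_1,\qquad
\Delta(t)=\sup_{\rho(0)}\delta(\rho(t)).
\end{equation}
The function $\delta$ is convex. It does not increase under random displacements or partial traces. It is unchanged by displacements, by passive linear transformations and by adjoining coherent states \cite{Nair}.

We call a bounded Hermitian operator $X$ a \emph{witness} if $\langle\xi|X|\xi\rangle\ge0$ for all $\xi$. For every witness $X\neq0$,
\begin{equation}
-\frac{\Tr\rho X}{2\|X\|}\le\delta(\rho)\le\sup_{X'\ \mathrm{witness},\ \|X'\|\le1}\left(-\Tr\rho X'\right).
\label{dual}
\end{equation}
The first inequality holds because $\Tr\sigma X\ge0$ for classical $\sigma$. For the second, the minimax theorem gives $\delta(\rho)=\sup_{0\le Y\le1}\inf_\sigma\Tr Y(\sigma-\rho)$, the set of such $Y$ being convex and weak-$*$ compact. It then suffices to take $X'=Y-\inf_\xi\langle\xi|Y|\xi\rangle$.

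\subsection{The main result}

The noise still missing at time $t$ is the positive part $E=(I-R)_+$ of $I-R$. Let $v$ be a unit eigenvector for its largest eigenvalue, and define
\begin{equation}
\varepsilon=\|E\|,\qquad s=\Tr E,\qquad\theta=\|\Theta\|^2,\qquad\theta_v=|(\Theta^\dag)^{-1}v|^{-2}.
\end{equation}
Thus $0\le\varepsilon\le1$ and $0<\theta_v\le\theta\le1$. If $\varepsilon=0$, then $\Delta(t)=0$. We shall prove that, \emph{for every network and every time at which $\varepsilon>0$,}
\begin{equation}
\frac15\left(\frac{\theta_v}{7}\right)^{5+3/\varepsilon}\le\Delta(t)\le3\left(\frac{\theta}{\ee^2}\right)^{1/(200\,s)} .
\label{main}
\end{equation}
The number of oscillators does not appear explicitly. When only one eigenvalue of $R$ lies below unity, $s=\varepsilon$ and both exponents are proportional to $1/\varepsilon$.

\section{An upper bound for all initial states}

By convexity we may take a pure initial state $|\psi\rangle$. Since $R=I-E+F$ with $F\ge0$, and random displacements do not increase $\delta$, we may also take $R=I-E$. Fix a witness with $0<\|X\|\le1$ and define
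\begin{equation}
g(\xi)=\langle\Theta\xi|X|\Theta\xi\rangle,\qquad
C(u)=\int g(\xi+u)\,Q(\xi)\,d^{2N}\xi .
\end{equation}
We have $0\le g\le1$. Also $0<C\le1$, because $g$ is not identically zero and $Q>0$ almost everywhere. By Eq.~(\ref{dual}), our task is to bound $\Tr\rho(t)X=\int gP_{I-E}$ from below. We write
\begin{equation}
\Lambda=2+\ln(1/\theta),
\end{equation}
so that the right side of Eq.~(\ref{main}) is $3\ee^{-\Lambda/(200s)}$.

\subsection{From missing noise to additional noise}

Choose modes in which $E$ is diagonal, with entries $\varepsilon_m$, and suppose that $\varepsilon_m<1/2$. For a diagonal matrix $R$ with entries $r_m>1/2$, the expansion of the quasiprobabilities in displaced number states \cite{CG,MCK} reads
\begin{equation}
P_R(\xi)=\sum_{\{n_m\}}\prod_m\frac1{r_m}\left(1-\frac1{r_m}\right)^{n_m}Q_{\{n_m\}}(\xi),
\label{series}
\end{equation}
where $Q_{\{n_m\}}(\xi)=\pi^{-N}|\langle\{n_m\}|D^\dag(\xi)|\psi\rangle|^2$ and $D$ is the displacement operator. Each $Q_{\{n_m\}}$ is a probability density, so the series converges in $L^1$. The term with all $n_m=0$ contains $Q$ itself.

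Define
\begin{equation}
\tau_m=\frac{\varepsilon_m}{1-\varepsilon_m},\qquad
\varepsilon_m'=\frac{\varepsilon_m}{1-2\varepsilon_m},\qquad
A=\prod_m\frac1{1-\tau_m},
\end{equation}
and let $E'$ be diagonal with entries $\varepsilon_m'$. The ratio $1-1/r_m$ equals $-\tau_m$ for $r_m=1-\varepsilon_m$, and $+\tau_m$ for $r_m=1+\varepsilon_m'$. Giving a negative sign to every term of Eq.~(\ref{series}) except the first, we obtain the pointwise inequality
\begin{equation}
\det(I-E)\,P_{I-E}\ge2Q-\sum_{\{n_m\}}\prod_m\tau_m^{n_m}\,Q_{\{n_m\}}=2Q-A\,P_{I+E'} .
\end{equation}
Multiplying by $g\ge0$ and integrating gives
\begin{equation}
\det(I-E)\,\Tr\rho(t)X\ge2C(0)-A\,\langle C(u)\rangle ,
\label{reflect}
\end{equation}
where $\langle\cdot\rangle$ averages over a centered circular complex Gaussian vector $u$ with covariance $E'$.

A witness can therefore have a negative mean only if a small random displacement nearly doubles $C$. We show next that this requires $C(0)$ to be exponentially small.

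\subsection{The response of a witness to displacements}

Put $\ell(u)=\ln[1/C(u)]\ge0$. We claim that
\begin{equation}
\left|\sqrt{\ell(u)}-\sqrt{\ell(0)}\right|\le\sqrt{8/\Lambda}\;|u|
\label{lip}
\end{equation}
for all $u\in\mathbb C^N$, whatever the state $\psi$ and the number of oscillators.

To prove it, continue $g$ off the diagonal by setting
\begin{equation}
h(\xi,\xi')=\frac{\langle\Theta\xi'|X|\Theta\xi\rangle}{\langle\Theta\xi'|\Theta\xi\rangle}.
\end{equation}
This function is entire in $\xi$ and in $\xi'^*$. It satisfies
\begin{equation}
h(\xi,\xi)=g(\xi),\qquad h(\xi',\xi)=h(\xi,\xi')^*,\qquad|h(\xi,\xi')|\le\ee^{\theta|\xi-\xi'|^2/2}.
\label{hprop}
\end{equation}
By Cauchy's estimates its derivatives near the diagonal are bounded, so we may differentiate under the integrals below. For a unit vector $w$ and a complex number $z$, define
\begin{equation}
\mathcal I(z)=\int|h(\xi,\xi+zw)|\,Q(\xi)\,d^{2N}\xi .
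\end{equation}
This function has three properties:

$i)$ $\mathcal I(0)=C(0)$ and $\ln\mathcal I(z)\le\theta|z|^2/2$.

$ii)$ $\ln\mathcal I(z)$ is subharmonic.

$iii)$ For each phase $\varphi$, the function $\ln\mathcal I(x\ee^{i\varphi})+x^2/2$ is convex in the real variable $x$.

Property $i)$ follows from Eq.~(\ref{hprop}), and the other two are proved in Appendix A.

Let $2\kappa$ be the derivative of $\ln C(xw)$ at $x=0$. Changing the sign of $w$ if necessary, and leaving aside the trivial case $\kappa=0$, we assume $\kappa>0$. By Eq.~(\ref{hprop}), the derivative of $\operatorname{Re}h(\xi,\xi+xw)$ at $x=0$ is half that of $g(\xi+xw)$. Hence
\begin{equation}
\mathcal I(x)\ge\operatorname{Re}\int h(\xi,\xi+xw)Q(\xi)\,d^{2N}\xi=C(0)\left[1+\kappa x+O(x^2)\right].
\end{equation}

Now consider $\mu(x)=\max_\varphi\ln\mathcal I(x\ee^{i\varphi})$ for $x\ge0$. By $iii)$, the function $\mu(x)+x^2/2$ is convex. It starts at $-\ell(0)$, with right derivative at least $\kappa$. Therefore $\mu'(x)\ge\kappa-x$ for the right derivative, and
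\begin{equation}
\mu(\kappa/2)\ge-\ell(0)+\frac{3\kappa^2}{8},\qquad
x\mu'(x)\big|_{x=\kappa/2}\ge\frac{\kappa^2}{4}.
\end{equation}
By $ii)$ and Hadamard's three-circles theorem \cite{Ransford}, $\mu$ is also convex as a function of $\ln x$. For $x\ge\kappa/2$ we thus find, using $i)$,
\begin{equation}
-\ell(0)+\frac{3\kappa^2}{8}+\frac{\kappa^2}{4}\ln\frac{2x}{\kappa}\le\mu(x)\le\frac{\theta x^2}{2}.
\end{equation}
The choice $x=\kappa/(2\sqrt\theta)$ gives $\ell(0)\ge\kappa^2\Lambda/8$.

Since $w$ is arbitrary, $|\nabla\ell(0)|^2\le32\,\ell(0)/\Lambda$. The same inequality holds at every $u$, because $Q(\xi-u)$ is the Husimi function of the displaced state. Integrating it along a straight line proves Eq.~(\ref{lip}).

\subsection{The regime $s\le1/8$}

In this regime the elementary product inequalities give
\begin{equation}
\det(I-E)\ge\frac78,\qquad
A\le\frac1{1-\sum_m\tau_m}\le\frac76,\qquad
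s'\equiv\Tr E'\le\frac{4s}{3}.
\end{equation}
Set $L=\Lambda/(128s')$ and $\ell_0=\min\{\ell(0),L\}$. From Eq.~(\ref{lip}),
\begin{equation}
\ell(u)\ge\left(\sqrt{\ell_0}-\sqrt{8/\Lambda}\,|u|\right)_+^2
\ge\ell_0-\sqrt{32L/\Lambda}\,|u|=\ell_0-\frac{|u|}{2\sqrt{s'}} .
\end{equation}
We use $|u|/(2\sqrt{s'})\le1/4+|u|^2/(4s')$, together with
\begin{equation}
\left\langle\ee^{|u|^2/(4s')}\right\rangle=\prod_m\left(1-\frac{\varepsilon_m'}{4s'}\right)^{-1}\le\frac43 .
\end{equation}
It follows that
\begin{equation}
A\,\langle C(u)\rangle\le\frac76\cdot\frac43\,\ee^{1/4}\,\ee^{-\ell_0}\le2\ee^{-\ell_0},
\end{equation}
since $(14/9)\ee^{1/4}<1.998$.

If $\ell(0)\le L$, then $\ee^{-\ell_0}=C(0)$ and the right side of Eq.~(\ref{reflect}) is nonnegative. Otherwise it is at least $-2\ee^{-L}$. In both cases $-\Tr\rho(t)X\le(16/7)\ee^{-L}$. Since $L\ge3\Lambda/(512s)\ge\Lambda/(200s)$, Eq.~(\ref{dual}) yields the upper bound in Eq.~(\ref{main}).

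\subsection{The regime $s>1/8$}

Now $p=1/(200s)<1/25$. If $\theta>1/2$, the upper bound in Eq.~(\ref{main}) exceeds $3(2\ee^2)^{-1/25}>1$ and there is nothing to prove.

For $\theta\le1/2$ we compare $\rho(t)$ with a noisier state. The evolution can be realized by mixing the network with $N$ auxiliary modes $b$ in the vacuum,
\begin{equation}
a\to\Theta a+Kb,\qquad K=(I-\Theta\Theta^\dag)^{1/2},
\end{equation}
and then applying a random displacement of covariance $M$. Replace the vacuum by the thermal state with occupation matrix $\mathbf n=K^{-1}\Theta E\Theta^\dag K^{-1}$. This adds $E$ to $R$ and makes the output classical. The trace distance between the two auxiliary states is $1-1/\det(I+\mathbf n)\le\Tr\mathbf n\le2\theta s$. Hence
\begin{equation}
\Delta(t)\le\min\{1,2\theta s\}\le(2\theta s)^p
=\left(\frac{\theta}{\ee^2}\right)^p(2\ee^2s)^{1/(200s)} .
\end{equation}
The last factor is at most $\exp(\ee^2/100)<3$, because $\ln x\le x$. This completes the proof of the upper bound.

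\section{A lower bound from a single photon}

Prepare one photon in the collective mode $\sum_mv_m^*a_m$, with the orthogonal modes in the vacuum. At time $t$, keep only the mode with unit vector $w=\sqrt{\theta_v}\,(\Theta^\dag)^{-1}v$. Since $\Theta^\dag w=\sqrt{\theta_v}\,v$ and $w^\dag Mw=\theta_v(1-\varepsilon)$, its state is given by the one-mode version of Eq.~(\ref{Prep}), with transmissivity $\theta_v$ and $R=r=1-\varepsilon$.

Suppose first that $\varepsilon\le1/2$. With $x=|\xi|^2$,
\begin{equation}
P_r(\xi)=\frac{x-r\varepsilon}{\pi r^3}\,\ee^{-x/r}.
\end{equation}
As in the moment criteria for photon statistics \cite{AT}, we test this function with the square of a polynomial. Let
\begin{equation}
m=\left\lceil\frac{3}{2\varepsilon}\right\rceil,\qquad b=\frac1r+\theta_v,\qquad
q(y)=L_m^{(2)}(y)=\sum_{i=0}^m\binom{m+2}{i+2}\frac{(-y)^i}{i!},
\end{equation}
where $L_m^{(2)}$ is a Laguerre polynomial, and write $q(y)^2=\sum_nc_ny^n/n!$. The finite-rank operator $X=\sum_nc_n(b/\theta_v)^n|n\rangle\langle n|$ is a witness, because
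\begin{equation}
\langle\sqrt{\theta_v}\,\xi|X|\sqrt{\theta_v}\,\xi\rangle=\ee^{-\theta_vx}\,q(bx)^2 .
\end{equation}

The identities $L_m^{(2)}=\sum_{j\le m}L_j^{(1)}=\sum_{j\le m}(m+1-j)L_j$ and the orthogonality relations give
\begin{equation}
A_1\equiv\int_0^\infty y\,\ee^{-y}q^2dy=\frac{(m+1)(m+2)}{2},\qquad
A_0\equiv\int_0^\infty\ee^{-y}q^2dy=\frac{2m+3}{3}A_1 .
\end{equation}
Since $1\le rb\le2$ and $2m\varepsilon\ge3$,
\begin{equation}
-\Tr\rho X=\frac{rb\,\varepsilon A_0-A_1}{r^3b^2}\ge\frac{\varepsilon A_1}{4}\ge\frac{3(m+1)(m+2)}{16m}\ge\frac98 .
\label{signal}
\end{equation}

It remains to bound the norm. By Vandermonde's identity,
\begin{equation}
|c_n|=\sum_i\binom ni\binom{m+2}{i+2}\binom{m+2}{n-i+2}\le2^n\binom{2m+4}{n+4}.
\end{equation}
The number $B=2b/\theta_v$ satisfies $B\ge4$ and $1+B\le7/\theta_v$. The binomial theorem then gives
\begin{equation}
\|X\|\le\frac{(1+B)^{2m+4}}{B^4}\le\left(\frac54\right)^4\left(\frac7{\theta_v}\right)^{2m}.
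\label{norm}
\end{equation}
From Eqs.~(\ref{dual}), (\ref{signal}) and (\ref{norm}), together with $2m\le2+3/\varepsilon$, we obtain
\begin{equation}
\Delta(t)\ge\frac15\left(\frac{\theta_v}{7}\right)^{2+3/\varepsilon}\qquad(\varepsilon\le1/2).
\end{equation}

For $\varepsilon>1/2$ we add noise to the retained mode until $r=1/2$, which cannot increase $\delta$. The resulting exponent is $8\le5+3/\varepsilon$. This completes the proof of Eq.~(\ref{main}).

\section{Decoherence of collective superpositions}

We now consider a state $|\psi\rangle$ prepared in an arbitrary collective mode with unit vector $v$, the orthogonal modes being in coherent states. The latter only displace $\rho(t)$, so we take them in the vacuum. This class contains the superpositions whose decoherence time was estimated in Ref.~\cite{PMM09}. Up to a displacement, they have the form $|\alpha\rangle\pm|-\alpha\rangle$, with an amplitude vector $\alpha=|\alpha|v$.

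\subsection{The decay of the interference terms}

The early stage follows from an elementary calculation. Put $k=\Theta\alpha$ and $G=I+2M$, and let $Z$ be the operator evolved from $|\alpha\rangle\langle-\alpha|$. Its symmetric characteristic function is
\begin{equation}
\ee^{-2|\alpha|^2-k^\dag\eta-\eta^\dag k-\eta^\dag G\eta/2}
=V\,\ee^{-(\eta+2G^{-1}k)^\dag G(\eta+2G^{-1}k)/2},
\end{equation}
with $V=\exp(-2|\alpha|^2+2k^\dag G^{-1}k)$. Hence $Z=V\,D(G^{-1}k)\,\rho_M\,D(G^{-1}k)$, where $\rho_M$ is the thermal state with occupation matrix $M$. In particular $\|Z\|_1=V$. The decay function $\wp_{rs}$ of Ref.~\cite{PMM09} is $V^4$, and for one oscillator $V$ is the usual fringe visibility \cite{Paavola}.

For the odd superposition, with $\mathcal N=1-\ee^{-2|\alpha|^2}$, we have
\begin{equation}
\frac{V-\ee^{-2|\alpha|^2}/V}{2\mathcal N\|G\|}\le\delta(\rho(t))\le\frac V{\mathcal N}.
\label{early}
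\end{equation}
For the upper bound, let $\sigma$ be the evolved equal mixture of $|\alpha\rangle$ and $|-\alpha\rangle$, so that $\mathcal N[\rho(t)-\sigma]=\ee^{-2|\alpha|^2}\sigma-(Z+Z^\dag)/2$. For the lower bound, use as a witness the parity of the mode $w\propto G^{-1}k$. Its mean is $(\ee^{-2|\alpha|^2}/V-V)/(\mathcal N\,w^\dag Gw)$.

The interference terms therefore measure $\delta$, up to a factor of order $\|G\|$, as long as $V\gg\ee^{-|\alpha|^2}$. They cannot describe the end of the process, since $V$ never vanishes.

\subsection{The final stage}

Let $\psi$ be any pure non-Gaussian state and let $v$ lie in the range of $R$. With $R^{-1}$ denoting the inverse on that range, define
\begin{equation}
r_v=\frac1{v^\dag R^{-1}v},\qquad\varepsilon_v=1-r_v,\qquad
\theta'=\frac{(v^\dag R^{-1}v)^2}{|(\Theta^\dag)^{-1}R^{-1}v|^2}.
\end{equation}
Then $\rho(t)$ is classical if and only if $\varepsilon_v\le0$. Moreover, there are positive constants $c_1,c_2,\varepsilon_0$ and an integer $j\ge1$, depending only on $\psi$, such that
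\begin{equation}
c_1\,\varepsilon_v^{\,j+1}\exp\left(-\frac{c_2}{\theta'\varepsilon_v}\right)\le\delta(\rho(t))\le3\exp\left(-\frac1{100\,\varepsilon_v}\right)
\qquad(0<\varepsilon_v\le\varepsilon_0).
\label{final}
\end{equation}

To obtain the upper bound, note that $R\ge r_vvv^\dag$ by the Cauchy--Schwarz inequality. So $\rho(t)$ arises by a random displacement from the state evolved with $R=r_vvv^\dag$. By Eq.~(\ref{sol}), that state consists of a one-mode output with noise $r_v$ in the mode $\Theta v/|\Theta v|$, and of the vacuum in all other modes. It is classical for $r_v\ge1$. For $r_v<1$ we apply Eq.~(\ref{main}) with $N=1$.

For the lower bound, keep only the mode with unit vector $w\propto(\Theta^\dag)^{-1}R^{-1}v$. It satisfies $|v^\dag\Theta^\dag w|^2=\theta'$ and $w^\dag Mw=\theta'r_v$. Its state is therefore the one-mode output of $\psi$ with transmissivity $\theta'$ and noise $r_v$. Appendix B provides a witness for this state, which proves the lower bound. Nonclassicality for $\varepsilon_v>\varepsilon_0$ follows because added noise cannot increase $\delta$.

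Thus the essential singularity is shared by every cat state and by every finite superposition of Fock states of a collective mode, other than the vacuum.

\section{The decoherence time}

We define the decoherence time of the network, at accuracy $d$, as
\begin{equation}
\tau_D(d)=\inf\{t:\Delta(t)\le d\}.
\end{equation}
In the Markovian case $\Delta(t)$ is nonincreasing, by the semigroup property. After $\tau_D(d)$, whatever the initial state, there is a classical state that reproduces all measurement probabilities to within $d$.

Suppose that $\bar\Upsilon\ge\upsilon I$ with $\upsilon>0$, as happens for weakly coupled oscillators with distinct reservoirs at nonzero temperatures. Then
\begin{equation}
\frac{dR}{dt}=\Theta^{-1}\bar\Upsilon(\Theta^\dag)^{-1}\ge\upsilon I .
\end{equation}
The smallest eigenvalue of $R$ therefore reaches unity at a unique time $t_c\le1/\upsilon$. With $\upsilon'=\max_{t\le t_c}\|dR/dt\|$, we have
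\begin{equation}
\upsilon\,(t_c-t)\le\varepsilon(t)\le\upsilon'(t_c-t),\qquad t\le t_c .
\end{equation}
Near $t_c$ we also have $\varepsilon\le s\le\nu\varepsilon$, where $\nu$ is the multiplicity of the smallest eigenvalue of $R(t_c)$, and $\theta_v$ stays bounded away from zero. Equation~(\ref{main}) now gives the law (\ref{law}). Equivalently, for small $d$,
\begin{equation}
\frac{c}{\ln(1/d)}\le t_c-\tau_D(d)\le\frac{c'}{\ln(1/d)} .
\end{equation}

Two consequences are immediate. First, classical states are fully separable, so the upper bound in Eq.~(\ref{main}) also bounds the distance of $\rho(t)$ to the separable states. Second, $n$ copies of $\rho(t)$ lie within $n\Delta(t)$ of a classical state. Certifying nonclassicality with probability $2/3$ thus takes at least $\frac13\exp[c/(t_c-t)]$ copies, for any preparation and any measurement.

\subsection{A common temperature}

Let $\Upsilon=\bar n\Gamma$, and write $\beta=\ln(1+1/\bar n)=\hbar\omega/k_BT$. The damping rates and the topology remain arbitrary. Then $M=\bar n(I-\Theta\Theta^\dag)$ and $R=\bar n[(\Theta^\dag\Theta)^{-1}-I]$, so that
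\begin{equation}
\theta_v=\theta,\qquad\varepsilon=1+\bar n-\bar n/\theta .
\end{equation}
The threshold is the first time at which $\|\Theta(t)\|^2=\ee^{-\beta}$. If it is finite and the largest singular value of $\Theta(t_c)$ is simple, Eq.~(\ref{main}) gives
\begin{equation}
\frac{\beta+2}{200}\le\liminf_{t\uparrow t_c}\varepsilon\ln\frac1\Delta
\le\limsup_{t\uparrow t_c}\varepsilon\ln\frac1\Delta\le3(\beta+\ln7).
\end{equation}
The two sides differ by a factor smaller than $600$, for every size, topology and temperature. The topology enters only through the function $\|\Theta(t)\|$.

\subsection{The weak coupling regime}

For identical reservoirs, $\Gamma=\gamma I$ and $\Upsilon=\bar n\gamma I$. Whatever the topology,
\begin{equation}
t_c=\frac\beta\gamma,\qquad
\varepsilon=(1+\bar n)\left[1-\ee^{-\gamma(t_c-t)}\right],\qquad s=N\varepsilon .
\end{equation}
The law (\ref{law}) holds for each $N$, but the two exponents in Eq.~(\ref{main}) now differ by an additional factor $N$.

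Some dependence on $N$ is unavoidable. Up to a passive transformation, the evolution acts independently on the oscillators. Take $\varepsilon\le1/2$, put one photon in each oscillator, and measure on each the witness $X/\|X\|$ of Section IV. The outcomes lie in $[-1,1]$ and have mean at most $-2d_1$, where $d_1$ is the left side of Eq.~(\ref{main}). In a product of coherent states they are independent and have nonnegative means. Hoeffding's inequality \cite{Hoeffding}, applied to the event that their average is below $-d_1$, gives
\begin{equation}
\Delta(t)\ge1-2\ee^{-Nd_1^2/2}.
\end{equation}
At fixed accuracy and large $N$, the interval $t_c-\tau_D$ therefore lies between constant multiples of $1/N$ and $1/\ln N$.

\subsection{The strong coupling regime}

In the strongly coupled degenerate symmetric network of Ref.~\cite{PMM09}, only the mode $v=(1,\ldots,1)/\sqrt N$ is damped, at the rate $N\gamma$. Thus $R=\bar n(\ee^{N\gamma t}-1)vv^\dag$. For $N\ge2$ the undamped modes keep $t_c$ infinite.

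Section V still applies to the damped mode, where $r_v=\bar n(\ee^{N\gamma t}-1)$. The entangled superpositions with equal amplitudes in all oscillators become classical exactly at $\beta/(N\gamma)$, and approach that time according to Eq.~(\ref{final}). Their amplitude sets the early decay in Eq.~(\ref{early}), but it has no effect on this final time.

\section{Concluding remarks}

We have bounded the nonclassical distance of a thermal bosonic network for all initial states, topologies and temperatures. The estimate based on interference terms gives way to a decoherence time with an operational meaning, and the known threshold is supplemented by the law that governs the approach to it. The distance vanishes at $t_c$ faster than any power of $t_c-t$. Neither energy nor initial entanglement changes the order $1/(t_c-t)$ of the exponent, which a single photon already attains.

Two points remain open. We have determined the order of the exponent, but not its sharp numerical coefficient. Moreover, when $\nu$ modes reach the threshold together, our two exponents differ by a further factor $\nu$. We do not know whether this factor can be replaced by a prefactor polynomial in $\nu$.

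\appendix

\section{Convexity properties of $\mathcal I(z)$}

The argument adapts the classical convexity of integral means of analytic functions, which underlies the Plancherel--P\'olya and Bernstein inequalities \cite{Boas}, to a weight given by a Husimi function. Related Bernstein inequalities for Landau levels appear in Ref.~\cite{PT}; they are not used here.

The function $\mathcal I$ is continuous by dominated convergence. It is also strictly positive. Otherwise $h(\xi,\xi+zw)$ would vanish for almost all $\xi$ at some $z$. Being entire in $\xi$ and $\xi^*$ as independent variables, $h$ would then vanish identically.

We use the following standard fact. Let $H(z,\xi)$ be entire in $z$, and let $J(z)=\int|H(z,\xi)|\,d^{2N}\xi$ be continuous and positive. Then $\ln J$ is subharmonic. Indeed, for each polynomial $\Pi(z)$, the function $|\ee^{\Pi(z)}|J(z)$ satisfies the submean inequality by Fubini's theorem, and this characterizes functions with a subharmonic logarithm (Ref.~\cite{Ransford}, Sec.~2.6). Property $ii)$ follows by taking $H=h(\xi,\xi+zw)^*Q(\xi)$.

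For $iii)$, absorb the phase $\varphi$ into $w$. Write $Q(\xi)=\pi^{-N}\ee^{-|\xi|^2}|f(\xi)|^2$, where $f(\xi)=\ee^{|\xi|^2/2}\langle\psi|\xi\rangle$ is entire. Consider
\begin{equation}
H(z,\xi)=\pi^{-N}\,h\!\left(\xi-\frac z2w,\ \xi+\frac{z^*}2w\right)
f\!\left(\xi-\frac z2w\right)^2
\exp\left(z\,\xi^\dag w+\frac{z^2}4-|\xi|^2\right).
\end{equation}
This is entire in $z$, because $h$ is antiholomorphic in its second argument. Put $x=\operatorname{Re}z$ and $\xi'=\xi-zw/2$. The arguments of $h$ become $\xi'$ and $\xi'+xw$, while
\begin{equation}
\operatorname{Re}\left(z\,\xi^\dag w+\frac{z^2}4\right)-|\xi|^2
=-|\xi'|^2+\frac{|z|^2+\operatorname{Re}z^2}{4}=-|\xi'|^2+\frac{x^2}2 .
\end{equation}
Hence $J(z)=\ee^{x^2/2}\mathcal I(x)$. A subharmonic function that depends only on $\operatorname{Re}z$ is convex, which proves $iii)$.

\section{A witness for pure non-Gaussian states}

Consider one mode with transmissivity $\theta'$ and noise $r=1-\varepsilon$, where $\varepsilon<1/2$. The Husimi function of a pure non-Gaussian state has a zero \cite{LB}, which we move to the origin by a displacement. Since $Q$ is bounded and $f$ is entire, there are $c_0>0$ and an integer $j\ge1$ such that
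\begin{equation}
Q(\xi)=c_0|\xi|^{2j}+O(|\xi|^{2j+1})
\label{zero}
\end{equation}
uniformly on the whole plane.

We use a witness with compactly supported Fourier transform, an idea due to Kiesel and Vogel \cite{KV}. Let $\nabla_c^2=\partial^2/\partial\zeta\,\partial\zeta^*$. The polynomial
\begin{equation}
\ee^{-\nabla_c^2}|\zeta|^{2j}=(-1)^jj!\,L_j(|\zeta|^2)
\end{equation}
is negative at some point $\zeta_0$, because $L_j$ has simple positive zeros. Take a nonzero Schwartz function $\phi$ with compactly supported Fourier transform, and put $g_0(\zeta)=\lambda^2|\phi(\lambda(\zeta-\zeta_0))|^2$. For a sufficiently large fixed $\lambda$,
\begin{equation}
\int g_0(\zeta)\,(-1)^jj!\,L_j(|\zeta|^2)\,d^2\zeta=-c_3<0 .
\end{equation}

Write $g_0(\zeta)=\int\hat g(k)\,\ee^{k\zeta^*-k^*\zeta}d^2k$, with $\hat g$ supported in $|k|\le k_0$, and define
\begin{equation}
X=\int\hat g(k)\,\ee^{|k|^2/(2\theta'\varepsilon)}\,D\!\left(k/\sqrt{\theta'\varepsilon}\right)d^2k .
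\end{equation}
This operator is Hermitian, and it satisfies
\begin{equation}
\langle\sqrt{\theta'}\xi|X|\sqrt{\theta'}\xi\rangle=g_0(\xi/\sqrt\varepsilon)\ge0,\qquad
\|X\|\le\|\hat g\|_1\,\ee^{k_0^2/(2\theta'\varepsilon)} .
\end{equation}
The Fourier transform of $P_{1-\varepsilon}$ is that of $Q$ multiplied by $\ee^{\varepsilon|\eta|^2}$, and $\ee^{-\nabla_c^2}g_0$ is a Schwartz function. Parseval's identity and Eq.~(\ref{zero}) therefore give
\begin{equation}
\Tr\rho X=\varepsilon\int\left(\ee^{-\nabla_c^2}g_0\right)\!(\zeta)\,Q(\sqrt\varepsilon\,\zeta)\,d^2\zeta
=\varepsilon^{j+1}\left[-c_0c_3+O(\sqrt\varepsilon)\right].
\end{equation}
Equation~(\ref{dual}) now yields the lower bound in Eq.~(\ref{final}), with $c_2=k_0^2/2$.

\end{document}
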